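\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The Exit from Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The final state of a warm inflation universe is derived from the exact
Friedmann equations, with temperature dependent dissipation and arbitrary
initial conditions. For power law models this gives a necessary and
sufficient condition for a return to radiation domination without reheating.
\end{abstract}

A universe made of vacuum energy and radiation accelerates while the first
exceeds the second, so an inflationary model must explain how the radiation
regains control. In supercooled inflation \cite{guth} this is the task of a
separate reheating period. In warm inflation \cite{wi} the inflaton feeds a
heat bath throughout its motion, and the friction that slows it is also
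expected to dispose of its energy.

The basic result of this kind is due to Berera \cite{ab2,pascos}. He took a
constant dissipative coefficient $\Gamma$ and a potential with a minimum of
order $n$, and he dropped the inertia and the Hubble friction of the
inflaton. For $2\le n<4$ he obtained solutions that pass from radiation
domination to inflation and back.

The coefficients later computed in field theory depend on the temperature,
typically as $\Gamma\propto T^c|\phi|^p$ \cite{bgr,wli,mwi,vwli}. Moss and
Xiong \cite{mx} found slow roll to be linearly stable for $|c|<4$. Within the
slow roll approximation, Das and Ramos \cite{dr} obtained the condition
$(2-c)n<8+4p$ for inflation to end. What happens afterwards has been studied
by averaging over inflaton oscillations and by numerical integration
\cite{ball,relic}, and it is known from such work that a condensate can
survive. Scaling solutions were studied in \cite{mnp}.

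Theorems on the full evolution cover less ground. Alho, Hell and Uggla
\cite{ahu} treated monomial potentials without dissipation. The closest work
is that of Alho, Bessa and Mena \cite{abm}, who added a temperature
independent friction $\Gamma\propto\phi^p$, with $n$ and $p$ even integers,
and found the bifurcations at $p=n/2-2$ and $p=n/2$. Their method uses a
regular flow on a compact state space. A temperature dependent friction is in
general singular on the boundary of that space, since it vanishes or diverges
when the bath is cold.

Two questions therefore remain. Does the slow roll condition decide the fate
of the exact solutions, whatever their initial data? When inflation does end,
does the radiation take over? Both are answered below for a general class of
potentials and dissipative coefficients, which need not be power laws. The
main tool is a weighted estimate of the heat released, which holds however
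cold the bath is.

Consider a flat Friedmann universe with scale factor $R(t)$ and
$H=\dot R/R>0$, in units $8\pi G=1$. With the random force averaged out, the
inflaton and the bath density $\rho>0$ obey
\be
\ddot\phi+(3H+\Gamma)\dot\phi+V'(\phi)=0,\qquad
\dot\rho+bH\rho=\Gamma\dot\phi^2,\qquad 3H^2=U,
\label{eom}
\ee
where
\be
E=\tfrac12\dot\phi^2+V,\qquad U=E+\rho,\qquad \Omega=E/U .
\ee
Radiation has $b=4$ and $\rho\propto T^4$. Any $0<b<6$ will be allowed, as in
\cite{abm}. The trivial solution $\phi\equiv0$ is excluded throughout.

The potential is $C^1$, and $C^2$ for $\phi\ne0$. It has $V(0)=0$ and
$\phi V'>0$ for $\phi\ne0$, and near the minimum
\be
V'(\phi)=n\lambda|\phi|^{n-2}\phi\,[1+O(|\phi|^\alpha)],\qquad
n>1,\quad \lambda,\alpha>0 .
\ee
Its shape is otherwise arbitrary, so plateaus are included. The coefficient
$\Gamma(\phi,\rho)\ge0$ is continuous, and it is positive and $C^1$ for
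$\phi\ne0$. For some constants $0<\theta<1$, $K\geq1$ and $P\ge0$ it satisfies
\be
|\rho\,\partial_\rho\Gamma|\le\theta\,\Gamma ,
\label{G1}
\ee
and, for sufficiently small $\rho$,
\be
K^{-1}|\phi/A|^P\,\Gamma(A,\rho)\le\Gamma(\phi,\rho)\le K\,\Gamma(A,\rho)
\quad\mbox{if } |\phi|\le2A,\ \ \lambda A^n\le\rho .
\label{G2}
\ee
For radiation, eq.~(\ref{G1}) is the window $|c|<4$ of \cite{mx}. Both
conditions hold for any positive combination of terms $T^c|\phi|^p$ with
$|c|<4$ and $p\ge0$. The coefficient will be called {\em asymptotically
monomial} if $\Gamma=C\rho^\sigma|\phi|^p[1+o(1)]$ as $(\phi,\rho)\to0$, with
$p\ge0$. For radiation $\sigma=c/4$.

The outcome is controlled by the dissipation ratio and the slow roll
parameter at amplitude $A$, when the bath density equals the potential energy:
\be
Q(A)=\frac{\Gamma(A,\lambda A^n)}{\sqrt{3\lambda A^n}},\qquad
\epsilon_V(A)=\frac{n^2}{2A^2}.
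\ee
Also let $\gamma=6n/(n+2)$, the dilution exponent of a freely oscillating
field \cite{turner}. Limits of $Q$ and $\epsilon_V$ refer to $A\to0$, and
limits along a solution refer to $t\to\infty$.

\medskip\noindent{\bf Theorem.} {\em Every solution exists for all later
times and has $U\to0$. Its composition behaves as follows.

\smallskip\noindent
{\rm(a)} If $Q/\epsilon_V\to0$, and either $Q\to\infty$ or $\gamma>b$, then
every solution has $\Omega\to0$.

\smallskip\noindent
{\rm(b)} If $Q\to0$ and $\gamma<b$, then every solution has $\Omega\to1$. If
$Q$ vanishes at least as fast as a positive power of $A$ and $\gamma=b$, then
on every solution $\Omega$ tends to a limit in $(0,1)$.

\smallskip\noindent
{\rm(c)} Let $\Gamma$ be asymptotically monomial, with
$Q\to Q_*\in(0,\infty)$ and $\gamma\le b$. Put $\bar Q=Q_*$ if $p=0$ and
$\bar Q=0$ if $p>0$. If $b\le\gamma(1+\bar Q)$, then every solution has
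$\Omega\to0$. Otherwise on every solution $\Omega$ tends to the unique root
in $(0,1)$ of
\be
(b-\gamma)(1-\Omega)^{1-\sigma}=3\beta Q_*\Omega^{p/n},\qquad
\beta=\frac{2\,{\rm B}(\frac{p+1}{n},\frac32)}{{\rm B}(\frac1n,\frac12)},
\label{rootc}
\ee
where ${\rm B}$ is the Euler beta function.

\smallskip\noindent
{\rm(d)} If $Q/\epsilon_V\to\infty$ and
$\rho\,\partial_\rho\Gamma\ge-\Gamma/2$, then almost every solution has
$V/U\to1$. Hence $\dot H/H^2\to0$, and it inflates forever.

\smallskip\noindent
{\rm(e)} Let $\Gamma$ be asymptotically monomial, with $\sigma>-1/2$ and
$2\epsilon_V/Q\to\nu\in(0,\infty)$. Then almost every solution has
$\dot\phi^2/U\to0$, and $\Omega$ tends to the unique root in $(0,1)$ of
\be
b(1-\Omega)^{1+\sigma}=\nu\,\Omega^{1/2+\sigma}.
\label{roote}
\ee

\noindent
In {\rm(d)} and {\rm(e)} the exceptional data form a Lebesgue null set in
$(\phi,\dot\phi,\rho)$, and their solutions have $V/E\to0$ and $\Omega\to0$.
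When $Q\to0$, the conclusions hold without the upper bound on
$\partial_\rho\Gamma$ in eq.~(\ref{G1}).}
\medskip

For radiation, $V=\lambda|\phi|^n$ and $\Gamma\propto T^c|\phi|^p$, one has
\be
Q\propto A^{\kappa-2},\qquad Q/\epsilon_V\propto A^{\kappa},\qquad
\kappa=2+p+\frac{n(c-2)}{4}.
\ee
The theorem then covers every $n>1$, $p\ge0$ and $c>-2$. Values $c\ge4$ are
included because they have $\kappa>2$. The final states are:

\begin{center}
\begin{tabular}{l|l}
$\kappa<0$ & unending inflation (almost all data)\\
$\kappa=0$ & scaling, eq.~(\ref{roote}) (almost all data)\\
$0<\kappa<2$ & radiation\\
$\kappa=2$, $n\ge4$ & radiation\\
$\kappa=2$, $n<4$ & radiation if $p=0$ and $Q\ge(4-n)/3n$,\\
 & otherwise scaling, eq.~(\ref{rootc})\\
$\kappa>2$, $n>4$ & radiation\\
$\kappa>2$, $n=4$ & a nonzero fraction of each component\\
$\kappa>2$, $n<4$ & inflaton condensate
\end{tabular}
\end{center}

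\noindent
Thus either every solution ends in radiation domination or almost none does.
The condition of \cite{dr} is $\kappa>0$. It is necessary for radiation
domination, but it is sufficient on its own only for $n>4$. On the surface
$\kappa=0$ the final state accelerates when $\Omega>1/2$. By
eq.~(\ref{roote}) this means $Q>\epsilon_V/\sqrt2$, for every $c$.

For constant $\Gamma$, radiation domination occurs exactly for $1<n<4$. This
extends the range of \cite{ab2,pascos} and establishes it for the exact
equations and all data. The corresponding ranges are $n<8$ for
$\Gamma\propto T$ \cite{wli}, $n>4$ for $\Gamma\propto T^3$ \cite{mwi},
$n<8/3$ for $\Gamma\propto1/T$ \cite{vwli}, and $8/3<n<16/3$ for
$\Gamma\propto\phi^2/T$ \cite{bgr}. As an example that is not a power law,
take $\Gamma\propto T^3/(\phi^2+T^2)$, which interpolates between $T^3/\phi^2$
and $T$. For $n\le4$ it is comparable to $T$ in the region of eq.~(\ref{G2}),
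so part (a) applies.

\medskip
{\em The approach to the minimum.} Let $N=\ln[R/R(0)]$. From eq.~(\ref{eom}),
\be
\frac{dE}{dN}=-3\dot\phi^2-\frac{\Gamma\dot\phi^2}{H},\qquad
\frac{dU}{dN}=-3\dot\phi^2-b\rho .
\label{energy}
\ee
So $E$ and $U$ decrease, while $Ue^{6N}$ and $\rho e^{bN}$ increase. In
particular $\Omega$ grows by at most a factor $e^6$ per e-fold. While $|\phi|$
exceeds one and is growing, $H$ is bounded below and $|\dot\phi|$ decays at
least exponentially. Hence $\phi$ is bounded, and the solution exists for all
later times. Moreover $N\to\infty$ because $\dot H\ge-3H^2$, and $E>0$ because
$\dot E\ge-2(3H+\Gamma)E$.

Two identities will be used repeatedly:
\begin{align}
\frac{d}{dt}\rho^{1-\theta}
&=(1-\theta)\left[\rho^{-\theta}\Gamma\dot\phi^2-bH\rho^{1-\theta}\right],
\label{heat}\\
\frac{d}{dt}(\phi\dot\phi)&=\dot\phi^2-\phi V'-(3H+\Gamma)\phi\dot\phi .
\label{virial}
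\end{align}
A power of $\rho$ is also the natural variable in reheating with temperature
dependent rates \cite{cgh}. Its use here rests on eq.~(\ref{G1}), by which
$\rho^\theta\Gamma$ increases with $\rho$ and $\rho^{-\theta}\Gamma$ decreases.

Suppose that $U\to U_\infty>0$. Then $\int^\infty(\dot\phi^2+\rho)\,dt<\infty$
by eq.~(\ref{energy}), and eq.~(\ref{heat}) gives
$\int_0^t\rho^{-\theta}\Gamma\dot\phi^2dt=o(t)$. Since $\rho^\theta\Gamma$ is
bounded, the Schwarz inequality gives $\int_0^t\Gamma|\dot\phi|\,dt=o(t)$.
Eq.~(\ref{virial}) then implies $\int_0^t\phi V'dt=o(t)$. However
$V\ge U_\infty/2$ outside a set of times of finite measure, and there
$\phi V'$ has a positive lower bound. This is a contradiction. So $U\to0$,
and with it $\phi\to0$.

\medskip
{\em Estimates over a few e-folds.} A {\em window} is an interval
$0\le s=N-N_0\le L$, of fixed length, on which $U$ is small. A unit window has
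$L=1$. The subscripts $0$ and $1$ denote values at $s=0$ and $s=1$. Constants
implied by $\lesssim$, $\asymp$ and $O$ depend on $L$ and on the model, but
not on the solution or on $N_0$. The symbol $o(1)$ refers to $U_0\to0$. On a
window $U\asymp U_0$ and $H\asymp H_0$.

Define $A_0$ and $\hat A_0$ by $\lambda A_0^n=E_0$ and
$\lambda\hat A_0^n=U_0$. Put $\Gamma_0=\Gamma(A_0,U_0)$, which is a reference
value rather than the initial value of $\Gamma$, and
\be
X=\frac{\phi}{A_0},\quad Y=\frac{\dot\phi}{\sqrt{E_0}},\quad
q=\frac{\Gamma_0}{H_0},\quad
\xi=\frac{H_0A_0}{\sqrt{E_0}}=\frac{A_0}{\sqrt{3\Omega_0}},\quad D=q\xi^2 .
\ee
Here $|X|\le1+o(1)$ and $|Y|\le\sqrt2$. Roughly, $\xi$ is the oscillation
period and $D$ is the overdamped relaxation time, both in Hubble units.

The weighted heat estimate is
\be
\int\rho^{-\theta}\Gamma\dot\phi^2\,dt\lesssim U_0^{-\theta}E_0 .
\label{basic}
\ee
If $\rho_0\ge U_0/2$, it follows from $\rho\gtrsim U_0$ and
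$\int\Gamma\dot\phi^2dt\le E_0$. Otherwise $E_0\ge U_0/2$, and it follows by
integrating eq.~(\ref{heat}). Since $\rho\le U_0$, eqs.~(\ref{G1}) and
(\ref{G2}) give
\be
\rho^{-\theta}\Gamma\ge K^{-1}U_0^{-\theta}\Gamma_0|X|^P,\qquad
\rho^{\theta}\Gamma\le KU_0^{\theta}\Gamma_0 .
\label{sandwich}
\ee
Inserting the first inequality in eq.~(\ref{basic}), and using
$|dX/ds|\asymp|Y|/\xi$, yields
\be
\int|X|^PY^2\,ds\lesssim\frac1q,\qquad
\int|X|^P\Big(\frac{dX}{ds}\Big)^2ds\lesssim\frac1D .
\label{E1}
\ee
The second inequality, eq.~(\ref{basic}) and the Schwarz inequality yield
\be
\xi\int(3H+\Gamma)|Y|\,dt\lesssim\xi+\sqrt D .
\label{E2}
\ee
No lower bound on $\rho/U$ has been needed.

To relate $q$ to $Q$, let $\tau$ be any number with
$\rho\,\partial_\rho\Gamma\ge-\tau\Gamma$, for instance $\tau=\theta$. Then
$\Gamma_0\ge\Omega_0^\tau\,\Gamma(A_0,E_0)$, while
$\Gamma_0\le K\Gamma(\hat A_0,U_0)$ by eq.~(\ref{G2}). Hence
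\be
3\Omega_0^{\tau+1/2}Q(A_0)\le q\le3KQ(\hat A_0),\qquad
D\ge\Omega_0^{\tau-1/2}A_0^2Q(A_0).
\label{E3}
\ee
If $\Omega_0$ is bounded below, then $\xi\asymp A_0\asymp\hat A_0$ and
$D\lesssim\hat A_0^2Q(\hat A_0)$. On such windows, $Q/\epsilon_V\to0$ implies
$\xi+D\to0$.

Finally, $3\dot\phi^2-\gamma E=6(\dot\phi^2-nV)/(n+2)$. Multiply the first of
eqs.~(\ref{energy}) by $e^{\gamma s}$ and substitute eq.~(\ref{virial}).
Integrating the total derivative by parts and using eq.~(\ref{E2}) gives
\be
e^{\gamma s}\frac{E}{E_0}=1-\frac1{E_0}\int e^{\gamma s'}\Gamma\dot\phi^2\,dt'
+O\big(\xi+\sqrt D+A_0^\alpha\big),
\label{E4}
\ee
where the integral runs from the start of the window up to $s$.

\medskip
{\em Averaging.} Take any sequence of windows with $U_0\to0$ and
$\xi+D\to0$. Along a subsequence the monotone functions $E/E_0$ converge
pointwise to some $\bar E(s)$. The claim is that, for continuous $F$, the
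function $F(X,Y)$ then converges weakly in $s$ to its time average over the
orbit $Y^2/2+|X|^n=\bar E(s)$ of the undamped oscillator. In particular,
\be
Y^2\rightharpoonup\frac{\gamma}{3}\bar E,\qquad
|X|^pY^2\rightharpoonup\beta\bar E^{1+p/n}\quad(p\ge0),
\label{avg}
\ee
with $\beta$ as in eq.~(\ref{rootc}).

The proof uses the method of limiting occupation measures \cite{av}. Pass to
a further subsequence so that the distribution of $(s,X,Y)$ converges weakly
to $ds\,m_s$. For almost every $s$ the probability measure $m_s$ is supported
on the stated orbit. The equations of motion are
\be
\xi\frac{H}{H_0}\frac{dX}{ds}=Y,\qquad
\xi\frac{H}{H_0}\frac{dY}{ds}=-n|X|^{n-2}X-\frac{\xi}{H_0}(3H+\Gamma)Y+o(1).
\ee
Let ${\cal L}=Y\partial_X-n|X|^{n-2}X\partial_Y$. For $C^1$ functions $f(X,Y)$
and $\chi(s)$, integration by parts and eq.~(\ref{E2}) give
$\int\chi\,{\cal L}f\,ds=O(\xi+\sqrt D)+o(1)$. So $\int{\cal L}f\,dm_s=0$ for
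all $f$ and almost every $s$. On a closed orbit, every continuous function
with zero time average has the form ${\cal L}f$. Therefore $m_s$ is the time
average, and this is trivially so when $\bar E=0$. The orbit integrals in
eq.~(\ref{avg}) are beta integrals.

\medskip
{\em Proof of (a).} Let $Q\to\infty$, and suppose that arbitrarily late unit
windows have $\Omega_1\ge\delta>0$. On them $\Omega_0\ge\delta e^{-6}$ and
$E/E_0\ge\delta e^{-6}$. By eq.~(\ref{E3}), $q\to\infty$ and $\xi+D\to0$.
Eq.~(\ref{avg}) then gives a positive lower bound on $\int|X|^PY^2ds$, which
contradicts eq.~(\ref{E1}). So $\Omega\to0$.

Now let $\gamma>b$ and $x=E/\rho$. Every unit window has $x\le e^bx_0$
throughout. A late window with $x_0\ge\delta$ has $\xi+D=o(1)$, so
eq.~(\ref{E4}) gives $x_1\le(e^{b-\gamma}+o(1))x_0$. Hence
$\limsup x\le e^{2b}\delta$ for every $\delta>0$.

\medskip
{\em Proof of (b).} Here $q\to0$ by eq.~(\ref{E3}). The heat
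$W=\int\Gamma\dot\phi^2dt$ released in a late unit window satisfies
\be
W\lesssim q^{1/(1+\theta)}E_0 .
\label{W}
\ee
If $\rho_0\ge U_0/2$, this follows from $\Gamma\lesssim\Gamma_0$. Otherwise
$U_0\le2E_0$. In that case $z=\rho e^{bs}$ obeys
$dz^{1+\theta}/dt\lesssim\rho^\theta\Gamma\dot\phi^2$, so by
eq.~(\ref{sandwich})
\be
W^{1+\theta}\le(z_1-z_0)^{1+\theta}\le z_1^{1+\theta}-z_0^{1+\theta}
\lesssim qE_0^{1+\theta}.
\ee

It must next be shown that the field oscillates rapidly even if it is
subdominant. The balance equations give
\be
E_1\ge e^{-6}E_0-W,\qquad \rho_1\le e^{-b}\rho_0+W,\qquad
U_1\le e^{-b}\rho_0+E_0 .
\label{bal}
\ee
Let $\tilde\gamma=6\max(0,1-2/n)$, and note that $\tilde\gamma<\gamma\le b$.
Since $\xi^2\propto UE^{2/n-1}$, the values of $\xi$ for two consecutive
windows satisfy
\be
\xi_1^2\le(e^{-b}+\Omega_0)\,e^{\tilde\gamma}\,[1+o(1)]\,\xi_0^2 .
\ee
For $\Omega_0$ below a fixed small number this is a strict contraction. For
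larger $\Omega_0$ it gives $\xi_1\lesssim\xi_0\lesssim A_0$. Thus
$\xi_1\le\vartheta\xi_0+O(A_0)$ with a constant $\vartheta<1$. Therefore
$\xi\to0$ and $D\to0$, and eq.~(\ref{E4}) gives $E_1=(e^{-\gamma}+o(1))E_0$.

If $\gamma<b$, eq.~(\ref{bal}) gives
$(\rho/E)_1\le(e^{\gamma-b}+o(1))(\rho/E)_0+o(1)$, so $\rho/E\to0$. If
$\gamma=b$, then $E$ and $U$ decay geometrically from window to window. So do
$A_0$, $q$, $\xi$ and $D$, when $Q$ is bounded by a power of $A$. The errors in
eq.~(\ref{E4}) are then summable, and $Ee^{bN}$ has a finite positive limit.
The increasing function $\rho e^{bN}$ has summable increments by
eq.~(\ref{W}), so it also has a finite positive limit. This proves (b).

The upper bound on $\partial_\rho\Gamma$ has entered only through the first
inequality of eq.~(\ref{sandwich}) and its consequence, eq.~(\ref{E1}). These
were not used in (b) or in the case $\gamma>b$ of (a). This proves the last
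sentence of the theorem.

\medskip
{\em A convergence principle.} The critical cases (c) and (e) reduce to one
dimensional flows. Let $Z(N)$ be $\Omega$ or $V/U$. Suppose that, for all
$\delta$ and $L$, every sequence of late windows with $Z_0\ge\delta$ has a
subsequence on which $Z$ converges uniformly to a solution of $dZ/ds=f(Z)$
lying in $(0,1)$ for $s>0$. Suppose also that $f>0$ on $(0,Z_*)$, that $f<0$
on $(Z_*,1)$, and that $1/f$ is integrable near $1$. The limiting solutions
then approach $Z_*$ uniformly in their starting value, provided that value is
at least $\delta$.

If $Z_*>0$, take $\delta,\zeta<Z_*/2$. There is an $L$ such that, at late
times, $Z(N)\ge\delta$ implies $|Z-Z_*|<\zeta$ on $[N+L,N+2L]$. By iteration,
$\limsup Z>0$ implies $Z\to Z_*$.

If $Z_*=0$ and $Z=\Omega$, choose $L$ so that every limiting solution is below
$\delta/2$ at $s=L$. Arbitrarily late values $\Omega(N)\ge\delta$ would give
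windows starting from $\Omega(N-L)\ge\delta e^{-6L}$ and ending above
$\delta/2$, which is impossible. So $\Omega\to0$.

\medskip
{\em Proof of (c).} Now $p/n+\sigma=1/2$ and $q\lesssim1$. Late windows with
$\Omega_0\ge\delta$ have $\xi+D\to0$. The bath equation can be written
\be
\frac{d\rho^{1-\sigma}}{ds}=(1-\sigma)
\left[\frac{C|\phi|^p\dot\phi^2}{H}\,[1+o(1)]-b\rho^{1-\sigma}\right].
\label{ylin}
\ee
So $(\rho/U_0)^{1-\sigma}$ and $U/U_0$ have bounded derivatives, and they
converge uniformly along a subsequence. By eq.~(\ref{avg}), the limit obeys
eq.~(\ref{ylin}) with $|\phi|^p\dot\phi^2$ replaced by
$\beta E(E/\lambda)^{p/n}$, together with $dU/ds=-\gamma E-b\rho$. The source
term makes the limiting $\rho$ positive for $s>0$, even if it starts from
zero. Using $Q_*=C\lambda^{-p/n}/\sqrt3$, one finds
\be
\frac{d\Omega}{ds}=\Omega\,(1-\Omega)^\sigma
\left[(b-\gamma)(1-\Omega)^{1-\sigma}-3\beta Q_*\Omega^{p/n}\right].
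\ee
The bracket is strictly decreasing. Its value at $\Omega=0$ is
$b-\gamma(1+\bar Q)$, since $3\beta=\gamma$ for $p=0$. The convergence
principle applies, and it settles the case $b\le\gamma(1+\bar Q)$.

For $b>\gamma(1+\bar Q)$ it remains to exclude $\Omega\to0$. In that event
$\Gamma/3H\to\bar Q$ and $d\ln U/dN\to-b$, while
$d\ln E/dN\ge-6(1+\bar Q)-o(1)$. The logarithmic growth rate of
$\xi^2\propto UE^{2/n-1}$ is therefore at most
$-b+\tilde\gamma(1+\bar Q)+o(1)<0$. Hence $\xi+D\to0$, and eqs.~(\ref{energy})
and (\ref{avg}) give $E_1/E_0\to e^{-\gamma(1+\bar Q)}>e^{-b}$. So $\Omega$
grows from each late window to the next, which is a contradiction.

\medskip
{\em The overdamped regime and the proof of (d).} By eq.~(\ref{E1}), the
quantity $X|X|^{P/2}$ changes by $O(D^{-1/2})$ in a unit window. Given
$\eta>0$, it follows that $|V-V_0|\le\eta E_0$ throughout the window, once $D$
is large and $U_0$ is small. Put $v=V/E$ and $y=\rho/E$. Integrate
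$dE/ds\le-6(E-V)$, and use $E_1\ge V_1$ and $W\le E_0-E_1$. For $v_0>\eta$
this gives
\be
v_1\ge\frac{v_0-\eta}{v_0+e^{-6}(1-v_0)+\eta},\qquad
y_1\le\frac{e^{-b}y_0+1-v_0+\eta}{v_0-\eta}.
\label{drift}
\ee
For $\eta=0$ the first map is increasing and drives all of $(0,1]$ to $1$.

Fix small $\delta,\zeta>0$ and take $\eta$ small enough. As long as
eq.~(\ref{drift}) applies to consecutive windows, the inequality $v\ge\delta$
is preserved, and $v\ge1-\zeta$ is reached and then preserved. If it applies
forever, then $\limsup y=O(\zeta)$, and so
\be
\liminf V/U\ge1-O(\zeta).
\label{lock}
\ee
This includes the times inside the windows, where $V$ is nearly constant and
$U$ decreases.

In case (d), eq.~(\ref{E3}) with $\tau=1/2$ shows that $D\to\infty$ on all
late windows. Every solution with $\limsup V/E>0$ therefore obeys
eq.~(\ref{lock}) for all $\zeta$, and has $V/U\to1$. The remaining solutions
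have $V/E\to0$. They will be called {\em ballistic} and are treated after (e).

\medskip
{\em Proof of (e).} Here $D=[n^2/\nu+o(1)]\,\Omega_0^{-\sigma-1/2}$. Let
$Z=V/U$, and take a solution with $\limsup V/E>\delta$. If $Z\to0$, every late
window with $v_0\ge\delta$ has $\Omega_0\le Z_0/\delta\to0$, and hence large
$D$. By induction eq.~(\ref{drift}) applies forever, and eq.~(\ref{lock})
contradicts $Z\to0$. So $\limsup Z>0$ unless the solution is ballistic.

Now take a sequence of late windows with $Z_0\ge\delta$. They have $D\asymp1$,
$q\to\infty$ and $\xi\to0$, and $|X_0|$ is bounded below. By eq.~(\ref{E1}),
the functions $X|X|^{P/2}$ are equicontinuous. Along a subsequence $X$ and
$U/U_0$ converge uniformly, and $D$ and $\Omega_0$ converge.

Let $I$ be the open interval from $s=0$ up to the first zero of the limiting
$X$, or up to $L$ if there is none. On compact subintervals $J$ of $I$,
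eq.~(\ref{E1}) shows that $\int_JY^2ds\to0$ and that $dX/ds$ is bounded in
$L^2$. The monotone functions $E/E_0$ thus converge in $L^1$ to the continuous
limit of $|X|^n$, and hence uniformly on $J$. Consequently $\rho/U_0$ converges
uniformly on $J$, and the limit obeys $dU/ds=-b\rho$. Integrating the field
equation over $J$ gives
\be
D\int_J\frac{\Gamma}{\Gamma_0}\,dX
+\int_J\frac{A_0V'}{E_0}\frac{H_0}{H}\,ds=O(\xi).
\label{intfield}
\ee

The limit of $\rho/U_0$ is positive on $I$. Otherwise it would vanish on some
$J$, because $\rho e^{bs}$ increases. Enlarge $\theta$ if necessary so that
$\theta>|\sigma|$. Eq.~(\ref{basic}) and the Schwarz inequality bound the
first term of eq.~(\ref{intfield}) by
$O(\sup_J(\rho/U_0)^{(\theta+\sigma)/2})$, which would tend to zero. The second
term stays away from zero, so this is impossible.

It follows that $\Gamma/\Gamma_0$ converges uniformly on $J$, while $dX/ds$
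converges weakly. The limit of eq.~(\ref{intfield}) is the overdamped equation
$\Gamma\dot\phi=-V'$. With $n-2-p=n(\sigma+1/2)$ and $dU/ds=-b\rho$, it becomes
\be
\frac{dZ}{ds}=Z\,(1-Z)^{-\sigma}
\left[b(1-Z)^{1+\sigma}-\nu Z^{1/2+\sigma}\right].
\ee
The bracket decreases strictly from $b$ to $-\nu$. So $Z$ stays away from
zero, the limiting $X$ has no zero, and $I$ is the interior of the whole
window. The convergence principle gives eq.~(\ref{roote}). Since $E=V$ for
$s>0$ in every limit, also $\dot\phi^2/U\to0$.

\medskip
{\em Ballistic solutions have measure zero.} Let
$G=\int_0^t(3H+\Gamma)dt\ge3N$. On a ballistic solution
$\dot\phi^2/E\to2$, so $\ln E=-(2+o(1))G$. Since $b<6$, the ratio $E/\rho$
decays exponentially in $N$, and $\Omega\to0$. A unit window contributes
$O(E_0/\rho_0)$ to $\int\Gamma\dot\phi^2\rho^{-1}dt$, so this integral
converges. Hence $\rho e^{bN}$ has a finite positive limit.

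At late times $\dot\phi\ne0$, so $\phi$ tends to zero monotonically and
$|\phi|=\int_N^\infty|\dot\phi|H^{-1}dN$. The integrand decays at a rate of at
least $3-b/2-o(1)$. Therefore, for some integer $M$, the solution eventually
stays in
\be
{\cal R}_M=\{\,0<|\phi|\le M|\dot\phi|/\sqrt\rho,\ \ \dot\phi^2\le\rho\le1\,\}.
\ee
Choose $m$ with $1/4<m<3/(2b)$. The density $w=|\dot\phi|^{-3/2}\rho^{m-1}$ has
a finite integral over ${\cal R}_M$, since that integral is proportional to
$\int_0^1\rho^{m-5/4}d\rho$.

With $N$ as time, the flow in $(\phi,\dot\phi,\rho)$ has divergence
\be
-3-b-\Gamma/H+\dot\phi^2\,\partial_\rho\Gamma/H .
\ee
The terms with derivatives of $H$ cancel, because $H$ depends only on $U$. By
eq.~(\ref{G1}) the last term has a convergent integral. So the Jacobian
${\cal J}$ of the flow obeys $\ln{\cal J}=-bN-G+O(1)$, and along each ballistic
orbit
\be
\ln(w{\cal J})=\big(\tfrac12+o(1)\big)G-mbN\to+\infty .
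\ee
Let $S_M$ be the set of ballistic data whose whole future lies in
${\cal R}_M$. A change of variables gives
$\int_{S_M}w{\cal J}\le\int_{{\cal R}_M}w<\infty$ for every $N$, with $w$
evaluated at the evolved point on the left. By Fatou's lemma $S_M$ is a null
set.

Every ballistic orbit lies in some $S_M$ at an integer value of $N$, so it
remains to check that the flow pulls null sets back to null sets. It is $C^1$
away from $\phi=0$, and orbits cross $\phi=0$ with $\dot\phi\ne0$. Near a
crossing, take $\phi$ as the independent variable. The equations are then
continuous in $\phi$ and Lipschitz in $(\dot\phi,\rho)$, by eq.~(\ref{G1}).
So solutions are unique, and the flow between points with $\phi\ne0$ is
locally bi-Lipschitz. This completes the proof of the theorem.

\medskip
The same estimates show that the radiation era of part (a) can follow any
amount of inflation, at arbitrarily small field values. Take $b=4$, and fix
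data with $U_0$ small, $\dot\phi_0=0$ and $\rho_0\gg V_0$. Multiply $\Gamma$ by
a constant $\Lambda$. The hypotheses of (a) and the constants in
eq.~(\ref{E1}) are unchanged, while $D\propto\Lambda$. On any fixed window,
therefore, $V\to V_0$ uniformly as $\Lambda\to\infty$. Since
$V\le E\le V_0$, the kinetic energy and the heat released tend to zero.

The solution thus approaches that of radiation plus a constant vacuum energy,
which accelerates for all $s>\frac14\ln(\rho_0/V_0)$. The length of the window
is arbitrary, and for each finite $\Lambda$ part (a) brings the solution back
to radiation domination. The full sequence found in \cite{ab2,pascos} is
therefore realized by the exact equations, with the number of e-folds tending
to infinity with $\Lambda$.

The restriction $c\ge-2$ in part (d) cannot be removed. Below it, although
still inside the stability window, the fate of the universe can depend on its
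initial data. Take
\be
V=\lambda\phi^2,\qquad \Gamma=C\rho^\sigma|\phi|^p,\qquad
-1<\sigma<-\tfrac12,\quad 0<p<-1-2\sigma ,
\ee
so that $\kappa=1+p+2\sigma<0$ and the slow roll condition predicts no exit.
Windows with $\Omega_0\ge1/2$ have $D\gtrsim A_0^\kappa$, and for small $\zeta$
and $\eta$ eq.~(\ref{drift}) preserves the pair of inequalities $v\ge1-\zeta$,
$y\le1$. So all data with $U$ small and $V>(1-\zeta)U$ inflate forever.

A second open set of data ends in radiation domination. Here $\xi^2\propto U$
and $q\propto E^{p/2}U^{\sigma-1/2}$, so consecutive windows have
$q_1\le e^9(E_1/E_0)^{p/2}q_0$. On windows with $M\le q_0\le e^9M$ and
$U_0\to0$, eqs.~(\ref{E1}) and (\ref{avg}) give
$\bar E(1)^{1+p/2}\lesssim1/M$. For $M$ large and fixed, and $U_0$ small
enough, this implies $q_1\le q_0$. If instead $q_0<M$, then $q_1\le e^9M$. The
bound $q\le e^9M$ therefore persists from any data with $q<M$ and $U$ small.
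It gives $\Omega=O(U^{(1-2\sigma)/p-1})\to0$.

To conclude, the exit from warm inflation is governed by the dissipation ratio
at equal bath and potential energy, near the minimum of the potential. If
$1\ll Q\ll\epsilon_V$ there, every solution becomes radiation dominated with
no further decay channel. With stronger friction, and $c\ge-2$, almost every
solution inflates forever. With weaker friction, the radiation takes over only
if the minimum is flatter than quartic, given that $Q$ falls as a power. These
statements concern the homogeneous system (\ref{eom}), without noise or
thermal corrections to $V$, and with the local friction law assumed to hold at
all late times. They show when that law suffices to end the inflationary era
in radiation domination, and when a model needs additional physics to do so.

\end{document}
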